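\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{A K\"ahler-independent sum rule for the CKM phase\\ from discrete torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study a supersymmetric left-right D-brane model in which discrete torsion is the only source of CP violation. In the limit of a massless up quark we derive an exact sum rule relating the torsion phase, the CKM matrix and the down-type masses. It needs no ansatz for the K\"ahler metric and is unchanged by top-Yukawa running. For $\mathbb Z_5\times\mathbb Z_5$ torsion its physical root is $\delta=(67.8\pm1.4)^\circ$. Restoring $m_u$ moves this by about $0.1^\circ$ in an explicit solution which reproduces all six masses and three mixing angles. Both holomorphic Yukawa matrices are hermitian. We also show that the earlier estimate $\delta\approx\pi/3$ from discrete torsion relies on kinetic terms which the orbifold forbids.
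\end{abstract}

\section{Introduction and motivation}

The CKM phase is known to a few percent, but its value is unexplained. In string theory CP is a gauge symmetry~\cite{cpgauge}, so the phase must come from the vacuum. If it comes from a continuous modulus, it cannot be calculated until that modulus is stabilised. A quantised source of CP violation offers a shorter route.

Abel and Owen~\cite{AO} proposed discrete torsion~\cite{vafa} as such a source, within the bottom-up models of ref.~\cite{AIQU}. They placed D-branes at a $\mathbb Z_3\times\mathbb Z_5\times\mathbb Z_5$ singularity and took real Higgs vevs, one of them zero. With an ansatz for the K\"ahler metric they found $\delta\approx\pi/3$. Three problems remained: the phase depended on the ansatz, $m_u/m_c$ was ten times too large, and only the up-quark Yukawa matrix was hermitian.

Later work on branes at singularities obtained hierarchical masses and mixings from del Pezzo geometries~\cite{CMQ,KDMQ,DKQ}. In the toric models the lightest D3--D3 family is massless at tree level, and the CKM phase is a free phase of the Higgs vevs~\cite{KDMQ}. The missing mass can come from loops~\cite{BKMQ} or from continuous deformations of the superpotential~\cite{deform}, neither of which fixes $\delta$. In field theory there are precise relations between a rational phase and the unitarity triangle~\cite{AKMS,HS}, most recently for all nine-link textures~\cite{AFHM}. There the zeros, and the place where the phase sits, are inputs.

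In this paper we obtain a relation at the one-degree level from a brane construction, which supplies the zeros and the phase together. We keep the singularity and the real Higgs vevs of ref.~\cite{AO}, but use the left-right brane configuration of ref.~\cite{AIQU}. The main result is the sum rule~(\ref{sumrule}). It is a necessary and sufficient condition on the observables for $m_u\to0$, and it holds for every K\"ahler metric that the orbifold allows. All three problems above are removed. We know of no earlier brane model which fits the quark sector and fixes $\delta$ in terms of the other observables independently of the K\"ahler metric.

Section~2 describes the model. Section~3 derives the sum rule and compares it with experiment. The longer calculations are in the appendices.

\section{A left-right D-brane model with discrete torsion}

\subsection{A brief overview}
\label{overview}

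The internal space is $\mathbb C^3/(\mathbb Z_3\times G)$, where $G=\mathbb Z_M\times\mathbb Z_M$ and $M$ is not divisible by three. The generators $\vartheta,\omega_1,\omega_2$ have twist vectors
\begin{equation}
(1,1,-2)/3,\qquad (1,-1,0)/M,\qquad (0,1,-1)/M .
\end{equation}
The D3-branes carry $U(3)\times U(2)_L\times U(2)_R$, whose non-anomalous $U(1)$ is $B-L$. A stack of D7$_a$-branes with group $U(1)^2$ lies on each surface $z_a=0$. For each $a=1,2,3$ the matter is~\cite{AIQU}
\begin{itemize}
\item in the 33 sector, quark doublets $Q_L^a$ and $Q_R^a$ and a Higgs bidoublet $\Phi^a$;
\item in the $37_a$ sector, lepton doublets $L_a$ and $L^c_a$ and a vector-like pair of down-type triplets $D_a,\bar D_a$;
\item in the $7_a7_a$ sector, a singlet $\sigma_a$, whose vev makes the triplets heavy.
\end{itemize}
The difference from ref.~\cite{AO} is that the right-handed down quarks now come from the 33 sector, so both Yukawa matrices feel the torsion.

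We make three assumptions about the vacuum.
\begin{enumerate}
\item The background is the orbifold, without fluxes or vevs for $G$-twisted closed string fields.
\item $SU(2)_R$ is broken without mixing the three planes. An example is given in section~\ref{explicit}.
\item Electroweak symmetry is broken by the bidoublets, and their vevs $h^u_a,h^d_a$ are real.
\end{enumerate}
The third is the statement that the torsion is the only source of CP violation.

\subsection{Orbifold action on the Chan-Paton factors}

The torsion is $\varepsilon=e^{2\pi in/M}$ with $\gcd(n,M)=1$. Every stack carries copies of the $M$-dimensional projective representation~\cite{douglas}
\begin{equation}
\gamma_1=\diag(1,\varepsilon^{-1},\dots,\varepsilon^{-(M-1)}),\qquad
(\gamma_2)_{jk}=\delta_{j+1,k},\qquad \gamma_1\gamma_2=\varepsilon\gamma_2\gamma_1 ,
\end{equation}
with indices taken mod $M$. With $\alpha=e^{2\pi i/3}$, the $\mathbb Z_3$ acts by
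\begin{equation}
\gamma_{\vartheta,3}=\diag(I_{3M},\alpha I_{2M},\alpha^2I_{2M}),\qquad
\gamma_{\vartheta,7_a}=\diag(\alpha I_M,\alpha^2I_M).
\end{equation}
These have traces $M$ and $-M$, so the tadpole condition $3\Tr\gamma_{\vartheta,3}+\sum_a\Tr\gamma_{\vartheta,7_a}=0$ holds. Elements with a non-trivial $G$ component are traceless and give no tadpoles.

A 33 field from plane $a$ carries an $M\times M$ factor $X_a$. Appendix~A shows that, up to normalisation, the only solution of the projection equations is
\begin{equation}
\label{X}
X_1=\gamma_2^{-p},\qquad X_2=\gamma_1^p\gamma_2^p,\qquad X_3=\gamma_1^{-p},\qquad np\equiv1 \pmod M .
\end{equation}

\subsection{The superpotential and CP violation}

Tracing over the $X_a$ gives the familiar deformed superpotential~\cite{douglas,BL}
\begin{equation}
W=\Tr\,(Z^1Z^2Z^3-q\,Z^1Z^3Z^2),\qquad q=e^{-2\pi ip/M},
\end{equation}
where $Z^a$ contains $Q_L^a$, $\Phi^a$ and $Q_R^a$. The holomorphic mass matrices are $F(h^u)$ and $F(h^d)$, with
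\begin{equation}
\label{F}
F(h)=\begin{pmatrix}0&-qh_3&h_2\\ h_3&0&-qh_1\\ -qh_2&h_1&0\end{pmatrix},
\qquad \det F=(1-q^3)h_1h_2h_3 .
\end{equation}
Since $q^3\neq1$, the torsion gives the lightest family a mass at tree level.

For real $h$ the matrix $iq^{-1/2}F(h)$ is hermitian. One overall phase therefore makes both matrices hermitian and both determinants real. Canonical normalisation multiplies the determinants by positive numbers, so they stay real. This does not by itself solve the strong CP problem, because the bare $\theta$ angle is not fixed.

\section{Yukawas and the CKM matrix}

We first find the quantity that survives canonical normalisation, and then express it in terms of observables.

\subsection{Normalisation of Yukawas}

\subsubsection{The K\"ahler metric is diagonal}

Equation~(\ref{X}) gives $\Tr(X_a^\dagger X_b)=M\delta_{ab}$. At disc level the 33 metric is therefore diagonal for every $n$.

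This persists to all orders in string perturbation theory. Each $X_a$ is proportional to $\gamma_{g_a}$, where $g_1,g_2,g_3$ are distinct elements of $G$. A worldsheet boundary with twist $g\in G$ contributes a factor $\Tr(\gamma_gX_aX_b\cdots)$, which vanishes unless $g\,g_ag_b\cdots=1$. Since $G$ is abelian and no $G$-twisted closed strings are inserted, the twists around all the boundaries multiply to one. Hence the $g_a$ of all the open string insertions multiply to one. For a kinetic term $\bar Z^aZ^b$ this requires $a=b$. The selection rule is the quantum symmetry of the orbifold~\cite{BL}, acting here as a family symmetry.

Ref.~\cite{AO} found off-diagonal entries for $n\geq2$ by using principal $n$th roots of the $\gamma_i$ in place of the powers $\gamma_i^p$. Those roots do not solve the projection equations, as explained in appendix~A.

\subsubsection{Explicit expressions for Yukawas}
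\label{explicit}

Define $Y^f$, for $f=u,d$, as the coefficient of $\bar q_Lq_R$ in the Lagrangian. Up to an overall factor,
\begin{equation}
Y^f_{ab}=(K^L_a)^{-1/2}\;\overline{F_{ab}(h^f)}\;(K^f_b)^{-1/2}.
\end{equation}
We let the nine numbers $K^L_a,K^u_a,K^d_a$ be arbitrary and positive.

The branes provide a simple source for $K^u\neq K^d$. The superpotential contains $D_a(\sigma_a\bar D_a+L^c_aQ^a_R)$. If $L_a^c$ has a vev, the light down antiquark is a mixture of the 33 state and $\bar D_a$, and column $a$ of $Y^d$ is multiplied by a mixing cosine $c_a$. The vevs of $\sigma_a$ and $L^c_a$ have independent charges under the D7$_a$ group, under which the 33 fields are neutral. The family selection rule therefore survives.

All diagonal factors cancel from the relation
\begin{equation}
\label{cross}
Y_{12}Y_{23}Y_{31}=-z\,Y_{21}Y_{32}Y_{13},\qquad z=\bar q^{\,3}\equiv e^{i\varphi}.
\end{equation}
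Interchanging the labels of two planes replaces $z$ by $\bar z$, so we may take $0<\varphi\leq\pi$. For $M=5$ and $n=2$, the choice made in ref.~\cite{AO}, we have $\varphi=72^\circ$.

A rephasing common to the up and down sectors makes every entry real except $Y^f_{12}$, which becomes a real multiple of $z$. We call a zero-diagonal matrix with these phases which obeys~(\ref{cross}) \emph{standard}. For $z=-1$ it is real and CP is conserved, so from now on $0<\varphi<\pi$. The metric can be read off from
\begin{equation}
\label{weights}
|Y^f_{ab}/Y^f_{ba}|=r^f_a/r^f_b,\qquad r_a^f=(K^f_a/K^L_a)^{1/2}.
\end{equation}
Conversely, for a standard matrix~(\ref{cross}) is exactly the condition for~(\ref{weights}) to be solvable for the $r_a$. The three remaining magnitudes fix the $|h_a|$, and signs can be absorbed in the $h_a$ and the right-handed quarks.

\subsubsection{An identity for $YY^\dagger$}

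Let $H=YY^\dagger$ and $T=H_{12}H_{23}H_{31}$. Because $Y$ has zero diagonal, each off-diagonal element of $H$ is a single product:
\begin{equation}
\label{offdiag}
H_{12}=Y_{13}\bar Y_{23},\qquad H_{23}=Y_{21}\bar Y_{31},\qquad H_{31}=Y_{32}\bar Y_{12}.
\end{equation}
Put $\Pi=Y_{21}Y_{32}Y_{13}$. Then~(\ref{cross}) gives $T=-\bar z|\Pi|^2$ and $\det Y=(1-z)\Pi$. Eliminating $\Pi$,
\begin{equation}
\label{identity}
T=\frac{\det H}{(1-z)^2}=\tfrac12\det H\,\cot\frac\varphi2\;(i-\cot\varphi).
\end{equation}
Appendix~B proves the converse: any positive definite $H$ which obeys~(\ref{identity}), with $H_{12}$ and $H_{23}$ real, equals $YY^\dagger$ for a standard $Y$.

This identity shows why the brane configuration of ref.~\cite{AO} must be changed. There the down-quark superpotential and the 37 metric are diagonal. With a diagonal 33 metric $Y^d$ is then diagonal too, and the up sector has $H=V^\dagger\diag(m_u^2,m_c^2,m_t^2)V$ up to a permutation. The top quark dominates each off-diagonal element to within $1\%$, so $T\simeq m_t^6|V_{td}V_{ts}V_{tb}|^2$. For any $z$, equation~(\ref{identity}) implies $\det H=2|T|+2\,\mathrm{Re}\,T$, and hence
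\begin{equation}
\frac{m_um_c}{m_t^2}\simeq2|V_{td}V_{ts}V_{tb}|\simeq7\times10^{-4}.
\end{equation}
The measured value is $3\times10^{-8}$. Under assumption~1 that configuration is excluded for every torsion, every allowed metric and all Higgs vevs, real or complex.

\subsection{The CKM matrix}

\subsubsection{An exact sum rule}

By~(\ref{F}), the up quark is massless precisely when a component of $h^u$ vanishes. We take this limit at fixed K\"ahler metric, and restore $m_u$ in section~\ref{predictions}. After a cyclic relabelling, $h_3^u=0$.

From now on $H$ denotes the down-sector matrix. In the basis $(u,c,t)$ it is the observable
\begin{equation}
H=V\diag(m_d^2,m_s^2,m_b^2)V^\dagger .
\end{equation}
Define the rephasing invariants
\begin{gather}
N=|H_{uc}|^2,\qquad B=\tfrac12(H_{cc}-H_{uu}),\qquad C=\tfrac12\left(|H_{ct}|^2-|H_{ut}|^2\right),\nonumber\\
R+iI=H_{uc}H_{ct}H_{tu},\qquad \rho=\frac{m_d^2m_s^2m_b^2}{2I}\cot\frac\varphi2 .
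\end{gather}
Here $I$ is proportional to the Jarlskog invariant, which we take to be non-zero. Our result is that, for all $K^L_a,K^u_a,K^d_a$, either
\begin{equation}
\label{sumrule}
\boxed{\;(NC-BR)^2=(NC\rho+BI\cot\varphi)^2+N\,(R\rho+I\cot\varphi)^2\;}
\end{equation}
or the same equation holds with $c$ and $t$ interchanged.

To derive it, note that $h^u_3=0$ sets $Y^u_{12}=Y^u_{21}=0$. Let $e_1,e_2,e_3$ be the basis of left-handed quarks labelled by the planes. The massive eigenvectors of $Y^uY^{u\dagger}$ are $e_3$ and the real vector $(Y^u_{13},Y^u_{23},0)$. One is the top and the other is the charm, which gives the two cases. Suppose $e_3=t$. Then
\begin{equation}
e_1=u\cos\theta+c\sin\theta,\qquad e_2=-u\sin\theta+c\cos\theta
\end{equation}
for a real angle $\theta$. Since $Y^d$ is standard, $H_{12}$ is real, and so $A=H_{uc}$ is real, with $A^2=N$. Carrying out the rotation,
\begin{align}
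H_{12}&=A\cos2\theta+B\sin2\theta,\nonumber\\
A\,H_{23}H_{31}&=R\cos2\theta+AC\sin2\theta+iI .
\end{align}
The imaginary part of~(\ref{identity}), and the ratio of its real and imaginary parts, now read
\begin{equation}
\label{linear}
A\cos2\theta+B\sin2\theta=A\rho,\qquad R\cos2\theta+AC\sin2\theta=-I\cot\varphi .
\end{equation}
These equations are linear in $\cos2\theta$ and $\sin2\theta$, and give
\begin{align}
(NC-BR)\cos2\theta&=NC\rho+BI\cot\varphi,\nonumber\\
(NC-BR)\sin2\theta&=-A\,(R\rho+I\cot\varphi).\label{theta}
\end{align}
Squaring and adding yields~(\ref{sumrule}). No expansion in masses or mixing angles has been made.

The sum rule is also sufficient. If it holds and $NC\neq BR$, then~(\ref{theta}) defines an angle $\theta$ which solves~(\ref{linear}). The rotated $H$ obeys~(\ref{identity}) with $H_{12}$ real, and rephasing $t$ makes $H_{23}$ real. Appendix~B then supplies a standard $Y^d$. The matrix~(\ref{Yu}) below, with $x=0$, supplies $Y^u$ for any $m_c/m_t$.

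\subsubsection{Predictions: the CKM phase and the quark masses}
\label{predictions}

We use the inputs~\cite{PDG,lattice,HZ}
\begin{gather}
s_{12}=0.22501(68),\qquad s_{23}=0.04183(75),\qquad s_{13}=0.003732(88),\nonumber\\
m_b/m_s=53.94(12),\qquad m_d/m_s=0.050(1),\label{inputs}
\end{gather}
with errors symmetrised. For $\varphi=72^\circ$, appendix~C shows that~(\ref{sumrule}) has four roots with $0<\delta<180^\circ$. Three of them, near $5^\circ$, $124^\circ$ and $179^\circ$, are far from the data. Linearised in the inputs, the remaining root is
\begin{align}
\delta=67.8^\circ&+68^\circ\,\Delta\!\ln s_{12}+13^\circ\,\Delta\!\ln s_{23}-57^\circ\,\Delta\!\ln s_{13}\nonumber\\
&+44^\circ\,\Delta\!\ln\frac{m_s}{m_b}-9^\circ\,\Delta\!\ln\frac{m_d}{m_s}.\label{response}
\end{align}
Treating the errors as uncorrelated gives
\begin{equation}
\label{result}
\delta=(67.8\pm1.4)^\circ ,
\end{equation}
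with an uncertainty dominated by $|V_{ub}|$. The sign of $\delta$ is not predicted.

Table~\ref{data} compares this with experiment; the angle $\gamma$ differs from $\delta$ by less than $0.1^\circ$. The first row is only indicative, since the mixing angles in~(\ref{inputs}) come from the same fit.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Determination & Value & Distance from~(\ref{result})\\
\hline
$\delta$, global fit~\cite{PDG} & $(65.7\pm1.5)^\circ$ & $1.0\sigma$\\
$\gamma$, 2026 average as quoted in~\cite{AFHM} & $(66.4^{+2.7}_{-2.8})^\circ$ & $0.5\sigma$\\
$\gamma$, LHCb combination~\cite{LHCb} & $(63.2^{+2.3}_{-2.2})^\circ$ & $1.7\sigma$\\
\hline
\end{tabular}
\caption{The predicted phase compared with experiment.}
\label{data}
\end{table}

The sum rule can also be read as a measurement of the torsion. With $\delta=65.7^\circ$ it gives $\varphi=70.6^\circ$ or $113.8^\circ$, each with an error of about $1.4^\circ$. Among the torsions with $M\leq12$, only $M=5$ with $n=2,3$ comes within $5^\circ$ of either value.

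We now restore the up quark mass. Up to normalisation, a standard up-quark matrix can be written
\begin{equation}
\label{Yu}
Y^u=\begin{pmatrix}0&-z\,x\sin\theta\sin\psi&y\sin\theta\\
x\cos\theta\cos\psi&0&y\cos\theta\\ \cos\psi&\sin\psi&0\end{pmatrix},
\end{equation}
where $x\propto h^u_3$. For $|x|\ll y\ll1$,
\begin{equation}
\label{upmasses}
\frac{m_c}{m_t}\simeq y,\qquad \frac{m_u}{m_t}\simeq\tfrac14\,|(1-z)\,x\sin2\theta\sin2\psi| .
\end{equation}
We take $m_c/m_t=3.685\times10^{-3}$ and $m_u/m_t=7.31\times10^{-6}$, the central values at $M_Z$~\cite{HZ}. Appendix~D gives the shift of the prediction to first order in $x$:
\begin{equation}
\label{shift}
\Delta\delta=\pm\left(0.035^\circ\,|\cot\psi|-0.10^\circ\,|\tan\psi|\right).
\end{equation}
This is below $0.3^\circ$ for $0.2\leq|\tan\psi|\leq3$. The expansion fails near $\psi=0$ and $\pi/2$, where $m_u$ is small for a reason other than a small $h_3^u$, and we make no claim there.

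An explicit solution follows from the same formulae. At $\delta=67.8^\circ$, equation~(\ref{theta}) gives $\theta=-0.0935$. Appendix~B and~(\ref{Yu}) then give, with $z=e^{2\pi i/5}$,
\begin{align}
\frac{Y^d}{y_b}&=\begin{pmatrix}0&-3.553\times10^{-3}\,z&8.260\times10^{-4}\\
4.554\times10^{-2}&0&4.470\times10^{-3}\\ 0.9205&0.3886&0\end{pmatrix},\nonumber\\
\frac{Y^u}{y_t}&=\begin{pmatrix}0&6.59\times10^{-6}\,z&-3.442\times10^{-4}\\
2.088\times10^{-4}&0&3.669\times10^{-3}\\ 0.9478&0.3189&0\end{pmatrix}.\label{bench}
\end{align}
These reproduce $s_{12}$ and the four mass ratios, including $m_u/m_c=2.0\times10^{-3}$. They give $s_{13}$ and $s_{23}$ half a percent below their central values, and $\delta=67.9^\circ$.

By~(\ref{weights}), both matrices have $r_2/r_3=0.0115$, while $r_1/r_3$ is $3.6\times10^{-4}$ in the up sector and $9.0\times10^{-4}$ in the down sector. An $SU(2)_R$-symmetric metric and one mixing cosine $c_1=0.40$ are therefore enough. This version of the model has nine real parameters for ten observables.

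Some $SU(2)_R$ breaking of this kind is needed. Equations~(\ref{weights}) and~(\ref{Yu}) give
\begin{equation}
\label{LR}
y\,\left[(r^u_3/r^u_1)^2\sin^2\theta+(r^u_3/r^u_2)^2\cos^2\theta\right]^{1/2}=1 ,
\end{equation}
and inserting the down-sector weights would make the left side $0.5$.

The alternative sum rule, with $c$ and $t$ interchanged, has its physical root at $\delta=69.9^\circ$ (appendix~C). This is $2.8\sigma$ above the global fit. In that case the down-sector weights miss~(\ref{LR}) by a factor of about 80. Approximate $SU(2)_R$ symmetry thus favours~(\ref{sumrule}) itself.

\subsubsection{Hierarchies without a hierarchical metric}

The small ratios $r_a/r_3$ need not come from the K\"ahler metric. We can use the del Pezzo mechanism of refs.~\cite{CMQ,KDMQ}. The $dP_3$ superpotential of ref.~\cite{KDMQ}, written in path order, is
\begin{align}
W={}&Z^1_{45}S_{53}Z^2_{31}Z^3_{14}+Z^1_{12}Z^2_{25}Z^3_{56}S_{61}+Z^1_{36}Z^2_{64}S_{42}Z^3_{23}\nonumber\\
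&-q\left(Z^1_{12}Z^3_{23}Z^2_{31}+Z^1_{45}Z^3_{56}Z^2_{64}+Z^1_{36}S_{61}Z^3_{14}S_{42}Z^2_{25}S_{53}\right)
\label{dP3}
\end{align}
with $q=1$, traces understood and the cutoff set to one.

Orbifold this theory by $G$ with torsion, letting $G$ act on $Z^a$ as on $z_a$ and trivially on the $S$ fields. Each $Z^a$ acquires the factor $X_a$ and each $S$ the identity. The result is~(\ref{dP3}) with the same $q$ as before. Give nodes 3 and 5 rank three and the other nodes rank two. The cubic anomalies cancel if one flavour brane is attached to each of the six quark fields and two to $S_{53}$.

Vevs for the $S$ fields proportional to the identity leave $U(3)\times U(2)\times U(2)$. They cancel from~(\ref{cross}), and their phases can be absorbed by rephasings common to both sectors. They multiply the three weights $r_a$ by $|S_{61}S_{42}|$, $|S_{42}|$ and $1$. So $|S_{42}|\approx0.01$ and $|S_{61}|\approx0.03$ give the hierarchies of~(\ref{bench}) with a metric of order one, and the sum rule is unchanged.

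\subsubsection{RGE effects}

Above the masses of the heavy Higgs doublets, running respects the family symmetry. It only changes the numbers $K_a$, which have already dropped out.

Below that scale, first neglect all Yukawa couplings except that of the top. At any loop order, $Y^d$ is then multiplied on the left by an overall factor and by $\diag(1,1,\xi)$ in the basis $(u,c,t)$. The overall factor cancels because~(\ref{sumrule}) is homogeneous. Under the second factor $N$, $B$ and $\rho$ are fixed, while $C$, $R$ and $I$ scale as $\xi^2$. Both sides of~(\ref{sumrule}) scale as $\xi^4$, so it is exactly invariant.

The bottom Yukawa gives a small correction. Let $I_b=\int y_b^2\,d\ln\mu/16\pi^2$. At one loop in the MSSM, running upwards multiplies $m_s/m_b$ by $e^{-3I_b}$, and $s_{13}$ and $s_{23}$ by $e^{-I_b}$. By~(\ref{response}), $\Delta\delta\simeq-89^\circ I_b$. For $\tan\beta\leq10$ we have $y_b\lesssim0.15$ and $I_b\lesssim0.0045$, so the prediction falls by at most about $0.4^\circ$.

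Threshold corrections from the heavy doublets, and from flavour-violating soft terms, depend on sectors that we have not specified. They are not included in~(\ref{result}).

\section{Summary and discussion}

Discrete torsion fixes the cross-ratio~(\ref{cross}) of the Yukawa couplings, and the orbifold forbids the kinetic terms that could alter it. When both types of quark come from the 33 sector, this gives the sum rule~(\ref{sumrule}). For $\mathbb Z_5\times\mathbb Z_5$ its physical root is $\delta=(67.8\pm1.4)^\circ$, and the other nine quark observables are reproduced. Better measurements of $\gamma$ and $|V_{ub}|$ will test it. If $\gamma$ settles near $63^\circ$ with the present $|V_{ub}|$, this torsion will be excluded unless the threshold corrections are large.

The result has limits. The other nine observables are fitted, and the torsion and the root are discrete choices made with the data in hand. The reality of the Higgs vevs is assumed, as in ref.~\cite{AO}. In fact~(\ref{sumrule}) needs only the combination $h_1^uh_2^d/(h_2^uh_1^d)$ to be real, since for $h_3^u=0$ the other Higgs phases can be rotated away. The model is local, and we have not treated moduli stabilisation, the symmetry-breaking potential or the leptons. The most useful next steps would be a compact embedding and a Higgs sector which enforces this one reality condition.

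\appendix

\section{Solution of the projection equations}

Let $\omega=e^{2\pi i/M}$. The $G$ projection requires
\begin{equation}
\gamma_1X_a\gamma_1^{-1}=(\omega^{-1},\omega,1)_a\,X_a,\qquad
\gamma_2X_a\gamma_2^{-1}=(1,\omega^{-1},\omega)_a\,X_a .
\end{equation}
The matrices $\gamma_1^j\gamma_2^k$, with $j,k$ taken mod $M$, are an orthogonal basis of the $M\times M$ matrices. Conjugation by $\gamma_1$ and $\gamma_2$ multiplies them by $\varepsilon^k$ and $\varepsilon^{-j}$ respectively. As $\varepsilon$ is primitive, each pair of eigenvalues occurs exactly once. Since $\omega=\varepsilon^p$, equation~(\ref{X}) is the unique solution up to scale.

In particular, any solutions for two different planes are orthogonal. The matrices built from principal roots in ref.~\cite{AO} are not orthogonal for $n\geq2$, so they cannot all be solutions.

Finally $X_2X_1X_3=1$ and $X_1X_2X_3=\varepsilon^{p^2}=\omega^p$. The ratio of the two traces is $q=\omega^{-p}$.

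\section{Reconstruction of $Y$ from $H$}

The argument is a boundary case of the link between diagonal dominance and factorisations with two non-zero entries per column~\cite{factor}.

Let $H$ be positive definite and obey~(\ref{identity}), so that $T\neq0$. Let $v_a>0$ be the square root of the minor obtained by deleting row and column $a$. Let $\hat H$ have the same diagonal as $H$ and off-diagonal entries $-|H_{ab}|$. Then
\begin{equation}
\det\hat H=\det H-2\,\mathrm{Re}\,T-2|T|=0 .
\end{equation}
The adjugate of $\hat H$ therefore has rank at most one. Its diagonal entries are $v_a^2$, and its off-diagonal entries $|H_{ab}|H_{cc}+|H_{ac}H_{cb}|$ are positive. It thus equals $vv^T$, and so $\hat Hv=0$.

For distinct $a,b,c$ define
\begin{equation}
\label{recon}
|Y_{ab}|^2=|H_{ac}|\,v_c/v_a .
\end{equation}
The equation $\hat Hv=0$ says that $\sum_b|Y_{ab}|^2=H_{aa}$. Also $|Y_{ac}Y_{bc}|=|H_{ab}|$. Take $Y_{23},Y_{31},Y_{32}$ positive and fix the phases of the other entries by~(\ref{offdiag}). Then $H=YY^\dagger$.

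Both cubic products in~(\ref{cross}) have modulus $|T|^{1/2}$. Their ratio has the phase of $\bar T$, which is $-z$, so~(\ref{cross}) holds. If $H_{12}$ and $H_{23}$ are real, then so are $Y_{13}$ and $Y_{21}$, and $Y$ is standard.

\section{Evaluation of the sum rule}

In the standard parametrisation, with $m_b=1$, the inputs~(\ref{inputs}) give
\begin{gather}
H_{uu}=3.2145\times10^{-5},\quad H_{cc}=2.07549\times10^{-3},\quad H_{ct}=4.17792\times10^{-2},\nonumber\\
H_{uc}=(0.75098+1.56106\,e^{-i\delta})\times10^{-4},\nonumber\\
H_{ut}=(-0.00314+3.72864\,e^{-i\delta})\times10^{-3},\nonumber\\
H_{tt}=0.99824,\qquad\det H=2.9532\times10^{-10}.
\end{gather}
Here and below we drop $\delta$-dependent terms of relative size about $10^{-5}$. Writing $g=3.001+2.345\cos\delta$, we find
\begin{gather}
N=10^{-8}g,\qquad B=1.02167\times10^{-3},\qquad C=8.658\times10^{-4},\nonumber\\
R=(2.4308+1.1678\cos\delta)\times10^{-8},\qquad I=1.1719\times10^{-8}\sin\delta .
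\end{gather}
The sum rule becomes $|U_0|=(U_1^2+g\,U_2^2)^{1/2}$, where
\begin{align}
U_0&=1.146+8.369\cos\delta,\nonumber\\
U_1&=11.97\sin\delta\cot\varphi+0.1091\,g\,\frac{\cot(\varphi/2)}{\sin\delta},\\
U_2&=1.172\sin\delta\cot\varphi+(0.0306+0.0147\cos\delta)\frac{\cot(\varphi/2)}{\sin\delta}.\nonumber
\end{align}
For $\varphi=72^\circ$ the two sides take the following values.
\begin{center}
\begin{tabular}{|l|cc|cc|cc|cc|}
\hline
$\delta$&$4^\circ$&$6^\circ$&$67^\circ$&$68^\circ$&$123^\circ$&$125^\circ$&$179^\circ$&$180^\circ$\\
\hline
left&9.5&9.5&4.416&4.281&3.41&3.65&7.2&7.2\\
right&12.0&8.2&4.295&4.310&3.60&3.52&5.8&$\infty$\\
\hline
\end{tabular}
\end{center}
This locates four roots, the second at $67.8^\circ$. There are no others. Squaring and multiplying by $\sin^2\delta$ gives a quintic in $\cos\delta$ with the same sign at $\pm1$, which has at most four roots between those points.

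With $c$ and $t$ interchanged, the last term of~(\ref{sumrule}) is negligible. For $\varphi=72^\circ$ the rule becomes
\begin{equation}
|\cot\delta|=\cot72^\circ+0.036/\sin^2\delta ,
\end{equation}
with roots $2^\circ$, $69.9^\circ$, $110.1^\circ$ and $178^\circ$. At $69.9^\circ$, equations~(\ref{theta}) and~(\ref{recon}) give $|\theta|\simeq0.0037$, $r^d_3/r^d_1\simeq51$ and $r^d_3/r^d_2\simeq0.21$. Since now $y=m_t/m_c$, these weights make the left side of~(\ref{LR}) about 80.

\section{The effect of the up quark mass}

To first order in $x$, the only entries of $Y^uY^{u\dagger}$ that change are the 13 and 23 entries and their conjugates. Neglecting $y^2$, the top eigenvector becomes $(\eta_1,\eta_2,1)$ with
\begin{equation}
\eta_1=-z\,x\sin\theta\sin^2\psi,\qquad \eta_2=x\cos\theta\cos^2\psi .
\end{equation}
Rotate this vector back to $e_3$. In the down sector this replaces $H_{a3}$ by $(1-\lambda_a)H_{a3}$ for $a=1,2$, where $\lambda_a=\eta_aH_{33}/H_{a3}$. It leaves $H_{33}$ and the Schur complement $\Sigma_{ab}=H_{ab}-H_{a3}H_{3b}/H_{33}$ unchanged, up to effects smaller by $O(s_{23}^2)$. Both $\lambda_a$ are real, because $\eta_1$ and $H_{13}$ are both real multiples of $z$.

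Put $w=H_{13}H_{32}/H_{33}$. The two conditions behind the sum rule are that $\Sigma_{12}+w$ is real and that
\begin{equation}
(\Sigma_{12}+w)\,\bar w=\det\Sigma/(1-z)^2 .
\end{equation}
The rotation only multiplies $w$ by $1-\lambda_1-\lambda_2$. To the same accuracy, this is undone by multiplying $m_b^2$ by $1+\lambda_1+\lambda_2$ at fixed $m_d$, $m_s$ and $V$. Equation~(\ref{response}) therefore gives $\Delta\delta=-22^\circ(\lambda_1+\lambda_2)$.

We have $|H_{13}|/H_{33}=1.38\times10^{-3}$ and $|H_{23}|/H_{33}=0.0420$. Eliminating $x$ with~(\ref{upmasses}),
\begin{equation}
|\lambda_1|=4.5\times10^{-3}|\tan\psi|,\qquad |\lambda_2|=1.6\times10^{-3}|\cot\psi| .
\end{equation}
They have opposite signs because $\theta<0$, which gives~(\ref{shift}).

The term of second order in $x/y$ is a $u$--$c$ rotation through about $(m_u/m_c)^2/|(1-z)\sin\theta|\simeq4\times10^{-5}$. It moves $\delta$ by no more than a few hundredths of a degree.

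\end{document}
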